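\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbf{C}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Regularity of higher secant varieties of curves]{The Eisenbud--Goto bound fails for higher secant varieties of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

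\begin{abstract}
We show that no polynomial in the degree bounds the Castelnuovo--Mumford regularity of higher secant varieties of smooth curves. For fixed large $k$ and $d\gg0$, every smooth projective curve has a $\lfloor d^{1/3}\rfloor$-very ample embedding of degree $d$ whose $k$-th secant variety has regularity at least $d^{2^{\varepsilon k}}$, although its degree is at most $d^{k+1}$. This is optimal up to the value of the absolute constant $\varepsilon>0$. The proof realizes an arbitrary module of syzygies as a quotient of the local ideal of a secant variety.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Regularity and degree}
Let $X\subseteq\nP^r$ be a nondegenerate irreducible complex projective variety. A coherent sheaf $\mathscr F$ on $\nP^r$ is \emph{$m$-regular} if $H^i(\mathscr F(m-i))=0$ for all $i>0$, and $\reg(\mathscr F)$ is the least such $m$. The regularity $\reg(X)$ is that of the ideal sheaf of $X$, and it satisfies $\reg(X)\ge\reg(\sO_X)$. Eisenbud and Goto \cite{EG} conjectured that
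\begin{equation}\label{eq:EG}
\reg(X)\le\deg(X)-\codim(X)+1.
\end{equation}
For curves this is a theorem of Gruson, Lazarsfeld and Peskine \cite{GLP}. Lazarsfeld \cite{Laz} proved it for smooth surfaces, and Kwak and Park \cite{KP} proved the corresponding bound on $\reg(\sO_X)$ for all smooth varieties. McCullough and Peeva \cite{MP} showed that for arbitrary $X$ no polynomial in the degree bounds the regularity. Counterexamples to \eqref{eq:EG} of small dimension were given by Choe \cite{Choe} and by Han and Kwak \cite{HK}. These varieties were built for the purpose, and the problem remains to decide which of the singular varieties of classical projective geometry satisfy \eqref{eq:EG}.

\subsection{Higher secant varieties of curves}
Let $C$ be a smooth projective curve of genus $g$, let $L$ be a line bundle of degree $d$ on it, and let $V\subseteq H^0(C,L)$ define an embedding $C\subseteq\nP^r=\nP(V)$. The \emph{$k$-th secant variety} $\Sigma_k=\Sigma_k(C,V)$ is the closure of the union of the linear spaces spanned by $k+1$ points of $C$. It is a linear projection of the ruled join of $k+1$ copies of $C$, so that
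\begin{equation}\label{eq:degree}
\dim\Sigma_k\le 2k+1\qquad\text{and}\qquad\deg\Sigma_k\le d^{k+1}.
\end{equation}
We say that $V$ is \emph{$p$-very ample} if it surjects onto $H^0(L|_\eta)$ for every effective divisor $\eta$ of degree $p+1$.

The known results point to small regularity. If $V=H^0(C,L)$ and $d\ge2g+2k+1$, then $\Sigma_k$ is arithmetically Cohen--Macaulay and $\reg(\Sigma_k)\le2k+3$. This was proved by Ein, Niu and Park \cite{ENP}, after work of Vermeire \cite{Ver} and of Sidman and Vermeire \cite{SV} on the case $k=1$. For arbitrary embeddings, Choe and Kwak \cite{CK} put forward the principle that the classical theorems on degree and syzygies should have counterparts for higher secant varieties. They proved several of these, including the characterization of minimal degree by minimal regularity.

This leads to the question whether the theorem of Gruson, Lazarsfeld and Peskine, which is the case $k=0$ of \eqref{eq:EG} for $\Sigma_k$, extends to higher $k$. As far as we know, this was open even for arbitrarily very ample embeddings, and even with the right-hand side replaced by a polynomial in the degree. Our main result gives a negative answer.

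\begin{introthm}\label{thm:A}
There are absolute constants $\varepsilon>0$ and $k_0$ with the following property. Let $k\ge k_0$, let $C$ be a smooth projective curve of genus $g$, and let $L$ be a line bundle on $C$ whose degree $d$ is large enough in terms of $g$ and $k$. Then there is a $\lfloor d^{1/3}\rfloor$-very ample linear system $V\subseteq H^0(C,L)$ such that $\Sigma_k=\Sigma_k(C,V)$ satisfies
\[
\reg(\Sigma_k)\ \ge\ \reg(\sO_{\Sigma_k})\ \ge\ d^{\,2^{\varepsilon k}}.
\]
\end{introthm}

These embeddings are in particular $(2k+1)$-very ample. Hence $\Sigma_k$ is smooth away from $\Sigma_{k-1}$, and it is a bijective linear projection of the secant variety of the complete linear system, which has regularity at most $2k+3$.

In the other direction, Hoa \cite{Hoa} showed that a projective variety of dimension $n\ge1$ and degree $\delta$ has regularity at most $(\delta(\delta+1)/2)^{2^{n-1}}$. Combining this with \eqref{eq:degree} and Theorem \ref{thm:A}, we find the order of growth of the worst case.

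\begin{introcor}\label{cor:B}
Fix a smooth projective curve $C$, and let $R_k(d)$ be the largest regularity of the $k$-th secant variety among all embeddings of $C$ of degree $d$. For $k\ge k_0$ and $d\gg0$ we have
\[
d^{\,2^{\varepsilon k}}\ \le\ R_k(d)\ \le\ d^{\,(k+1)2^{2k+1}}.
\]
In particular, given $e\ge1$, for every large enough $k$ there are embeddings of $C$ of all large degrees with $\reg(\Sigma_k)>(\deg\Sigma_k)^e$.
\end{introcor}

The constant $k_0$ produced by the proof is large. We do not decide whether \eqref{eq:EG} holds for small $k$, such as $k=1$, or for complete linear systems of low degree.

\subsection{Prescribing local equations}
We deduce Theorem \ref{thm:A} from a local statement. For a finitely generated module $M$ over a local ring, let $\mu(M)$ denote its minimal number of generators.

\begin{introthm}\label{thm:C}
Fix $g\ge0$ and $k\ge1$, and let $d$ be large enough in terms of $g$ and $k$. Put $A=\nC[[\pi_1,\dots,\pi_k]]$, and let $\Phi\colon A^s\to A^h$ be a matrix whose entries are polynomials of degree at most one, with $s+h\le d^{1/60}$. Then every line bundle $L$ of degree $d$ on a smooth projective curve $C$ of genus $g$ has a $\lfloor d^{1/3}\rfloor$-very ample linear system $V$ such that, at some point, the local ideal of $\Sigma_k(C,V)$ needs at least $\mu(\ker\Phi)$ generators.
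\end{introthm}

Along $\Sigma_{k-1}$, the variety $\Sigma_k$ is approximated by the cones over the projections of $C$ from the spans of the divisors $2\xi$, where $\xi$ has degree $k$. The quadrics through these projected curves form a module over the local ring of the $k$-th symmetric product of $C$. We choose $V$ so that this module surjects onto $\ker\Phi$, and so that each of its elements lifts to an equation of $\Sigma_k$.

The matrices that we use come from the ideals of Mayr and Meyer \cite{MM}. The idea of converting the syzygies of a given module into equations of a scheme appears in the work of Ullery \cite{Ull1} and, for prime ideals, in the Rees-like algebras of \cite{MP}.

\subsection{Structure of the paper}
Section \ref{sec:local} relates the local equations of $\Sigma_k$ to quadrics containing $C$. In Section \ref{sec:poly} we construct spaces of polynomials with prescribed quadratic relations. In Section \ref{sec:systems} we enlarge them to linear systems on an arbitrary curve and prove Theorem \ref{thm:C}. Theorem \ref{thm:A} is proved in Section \ref{sec:reg}.

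\section{Local equations of secant varieties}\label{sec:local}

\noindent Here we bound from below the number of equations of $\Sigma_k$ at a point of $\Sigma_{k-1}$. The geometry involved is due to Bertram \cite{Ber}, and it was used to study normality by Ullery \cite{Ull2} and in \cite{ENP}. We need it for incomplete linear systems and in families, so we include proofs. Throughout the section $k\ge1$, $\deg L\ge 2g+2k$, and $V\subseteq H^0(C,L)$ is $2k$-very ample.

\subsection{Secant bundles}
For an effective divisor $\eta$ put $F_\eta=H^0(L|_\eta)^\vee$, and let $V(-\eta)\subseteq V$ be the space of sections vanishing on $\eta$. If $\deg\eta\le2k+1$, then $F_\eta$ is a subspace of $V^\vee$ with annihilator $V(-\eta)$. We call $\sigma\in F_\xi$ \emph{primitive} if it lies in no $F_{\xi'}$ with $\xi'<\xi$. Computing inside $F_{\xi+\eta}$ gives
\begin{equation}\label{eq:intersection}
F_\xi\cap F_\eta=F_{\min(\xi,\eta)}\quad\text{in }V^\vee,\qquad\text{if }\deg(\xi+\eta)\le2k+1.
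\end{equation}

Let $C_m$ be the $m$-th symmetric product of $C$. For $m\le k+1$, the closed subvariety
\[
B_m=\{(\eta,\sigma)\in C_m\times V^\vee\mid\sigma\in F_\eta\}
\]
is a vector bundle over $C_m$, so it is smooth of dimension $2m$. The projection $\beta_m\colon B_m\to V^\vee$ is proper, and its image is the affine cone $\widehat\Sigma_{m-1}$ over $\Sigma_{m-1}$. We set $\widehat\Sigma_{-1}=\{0\}$.

\begin{lemma}\label{lem:tangent}
Let $(\eta,\sigma)\in B_m$, and suppose that $\sigma$ is primitive in $F_\xi$, where $\xi\le\eta$ and $\deg(\xi+\eta)\le2k+1$. Then the differential of $\beta_m$ at $(\eta,\sigma)$ has image $F_{\xi+\eta}$.
\end{lemma}

\begin{proof}
Locally in the analytic topology, $B_m$ is a product over the points of $\eta$, and $\beta_m$ is the sum of the corresponding maps. So we may assume that $\eta=mx$ and $\xi=ax$. Choose a coordinate $\tau$ centered at $x$ and trivialize $L$ near $x$. Nearby points of $B_m$ are pairs of polynomials $(P,Q)$ in $\tau$, with $P$ monic of degree $m$ and $\deg Q<m$. The associated functional is
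\[
f\longmapsto\frac1{2\pi i}\oint f\,\frac QP\,d\tau .
\]
At our point $P=\tau^m$ and $Q=\tau^{m-a}Q_0$, where $Q_0(0)\neq0$ if $a>0$, and $Q_0=0$ if $a=0$. The derivative of $Q/P$ in the direction $(\dot P,\dot Q)$ is
\[
\frac{\dot Q}{\tau^m}-\frac{Q_0\dot P}{\tau^{m+a}} .
\]
As $\dot P$ and $\dot Q$ run over the polynomials of degree less than $m$, we obtain all principal parts of order at most $m+a$.
\end{proof}

Put $U=V^\vee\setminus\widehat\Sigma_{k-2}$ and $T=\widehat\Sigma_{k-1}\cap U$. Let $\beta\colon B\to U$ be the restriction of $\beta_{k+1}$ over $U$. Let $\mathscr D\subseteq C\times C_k$ be the universal divisor, and let $\mathscr M$ be the line bundle $\operatorname{pr}_C^*L(-2\mathscr D)$. Finally, let $\mathscr N\subseteq V\otimes\sO_{C_k}$ be the subbundle with fibers $V(-2\xi)$. We keep the same names for the pullbacks of these bundles.

\begin{lemma}\label{lem:geometry}
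The map $\beta_k$ identifies $T$ with the open set of pairs $(\xi,\sigma)\in B_k$ with $\sigma$ primitive, and the conormal bundle of $T$ in $U$ is $\mathscr N$. The scheme-theoretic preimage $Z=\beta^{-1}(T)$ is a divisor isomorphic to $C\times T$. Moreover, there is an isomorphism $\sO_Z(-Z)\cong\mathscr M$ which takes the map of conormal bundles $\mathscr N\to\sO_Z(-Z)$ to the evaluation of sections.
\end{lemma}

\begin{proof}
By \eqref{eq:intersection}, the set $\beta_k^{-1}(U)$ consists of the primitive pairs and $\beta_k$ is injective on it. By Lemma \ref{lem:tangent}, the differential at such a pair has image $F_{2\xi}$, of dimension $2k$. Since $\beta_k$ is proper, it is a closed embedding over $U$, with conormal spaces $V(-2\xi)$.

The map $C\times T\to B$ given by $(x,\xi,\sigma)\mapsto(\xi+x,\sigma)$ is a proper injective immersion. Its image $Z$ is therefore a smooth divisor, and it equals $\beta^{-1}(T)$ as a set by \eqref{eq:intersection}. At a point $(\xi+x,\sigma)$ of $Z$, the differential of $\beta$ has image $F_{2\xi+x}$. Hence the conormal map $\mathscr N\to\sO_Z(-Z)$ has kernel $V(-2\xi-x)$ at this point, and this is a hyperplane in $V(-2\xi)$. Thus the conormal map is surjective, and Nakayama's lemma shows that $Z=\beta^{-1}(T)$ as a scheme. The evaluation $\mathscr N\to\mathscr M$ is surjective with the same kernel at every point of the reduced variety $Z$, so the two quotients agree.
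\end{proof}

\subsection{Lifting quadrics to equations}
For a vector space $W$ of sections or of polynomials, we write $W\cdot W$ for the span of the products of two elements, and
\[
I_2(W)=\ker(\Sym^2W\longrightarrow W\cdot W).
\]
Fix $\xi_0\in C_k$. Let $A$ be the completed local ring of $C_k$ at $\xi_0$, and let $N\subseteq V\otimes A$ be the completed stalk of $\mathscr N$. The quadrics which contain $C$ and are singular along the span of $2\xi$ form the $A$-module
\begin{equation}\label{eq:K}
K=(I_2(V)\otimes A)\cap\Sym^2N\ \subseteq\ \Sym^2V\otimes A.
\end{equation}

\begin{proposition}\label{prop:lift}
Assume that the multiplication map
\[
\Sym^iV(-2\xi_0)\longrightarrow H^0(C,L^{\otimes i}(-2i\xi_0))
\]
is surjective for all $i\ge3$. Then there is a point of $\Sigma_k$ where its local ideal needs at least $\mu(K)$ generators.
\end{proposition}

\begin{proof}
Choose a primitive $y\in F_{\xi_0}$. Near $y$ the cone $\widehat\Sigma_k$ is the product of $\Sigma_k$ with a smooth curve, so it is enough to bound the number of equations of the cone. Let $R$ be the completed local ring of $V^\vee$ at $y$, and let $I\subseteq\fa\subseteq R$ be the ideals of $\widehat\Sigma_k$ and $T$. Then $A'=R/\fa$ is a power series ring over $A$.

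Write $B_R$ and $Z_R$ for the base changes of $B$ and $Z$ to $R$. Since $B$ is reduced, flat base change gives $I=\ker(R\to H^0(\sO_{B_R}))$. By Lemma \ref{lem:geometry} we have $\fa\,\sO_{B_R}=\sO_{B_R}(-Z_R)$, and pullback of functions induces the multiplication maps
\[
\theta_i\colon\ \fa^i/\fa^{i+1}=\Sym^iN\otimes_AA'\longrightarrow H^0(Z_R,\mathscr M^{\otimes i}).
\]
The map $\theta_1$ is injective, and $\ker\theta_2=K\otimes_AA'$. For $i\ge3$ the map $\theta_i$ is surjective. Indeed, its target commutes with base change because $H^1(C,L^{\otimes i}(-2i\xi_0))=0$, so this follows from the hypothesis and Nakayama's lemma.

It follows that $I\subseteq\fa^2$, and that reduction modulo $\fa^3$ defines an $R$-linear map
\begin{equation}\label{eq:initial}
I\longrightarrow K\otimes_AA'.
\end{equation}
We claim that it is surjective. Lift a given element of the target to $f_2\in\fa^2$. Its pullback to $B_R$ is a section of $\sO(-3Z_R)$. As $\theta_3$ is surjective, there is $f_3\in\fa^3$ such that $f_2+f_3$ pulls back to a section of $\sO(-4Z_R)$. Continuing in this way we obtain $f=\sum_{i\ge2}f_i\in R$, whose pullback is a section of $\fa^i\sO_{B_R}$ for every $i$. By Krull's intersection theorem, this pullback vanishes in a neighborhood of the closed fiber. Since $B_R$ is proper over $R$, it vanishes everywhere. Hence $f\in I$, which proves the claim.

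We conclude from \eqref{eq:initial} that $\mu(I)\ge\mu(K\otimes_AA')=\mu(K)$.
\end{proof}

\section{Polynomials with prescribed quadratic relations}\label{sec:poly}

\noindent This section takes place in the polynomial ring $\nC[t]$. Its purpose is to encode a matrix $\Phi$ in the quadratic relations among finitely many polynomials. Let
\[
A=\nC[[p_1,\dots,p_k]],\qquad P=t^k+p_1t^{k-1}+\dots+p_k .
\]
Write $P^2=t^{2k}+\pi_1t^{2k-1}+\dots+\pi_{2k}$. For $j\le k$ the difference $\pi_j-2p_j$ is a polynomial in $p_1,\dots,p_{j-1}$, so that $A=\nC[[\pi_1,\dots,\pi_k]]$.

\begin{proposition}\label{prop:poly}
Let $\Phi\colon A^s\to A^h$ be a matrix of polynomials of degree at most one in $\pi_1,\dots,\pi_k$. Put $n=s+h$ and $b=32n^2+16k+6$. Then there is a space $V_1\subseteq\nC[t]$ of polynomials of degree less than $b^5$, containing $1$, with a basis made of monomials and of polynomials $z_1,\dots,z_s$, such that the following holds. Let $N_1\subseteq V_1\otimes A$ be the submodule of polynomials divisible by $P^2$, and take partial derivatives with respect to this basis.
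\begin{enumerate}
\item If $q\in I_2(V_1)\otimes A$ and $\partial q/\partial z_i\in N_1$ for all $i$, then $\partial q/\partial z_i=c_iP^2$ with $(c_1,\dots,c_s)\in\ker\Phi$.
\item Every element of $\ker\Phi$ arises in this way from some $q\in(I_2(V_1)\otimes A)\cap\Sym^2N_1$.
\end{enumerate}
\end{proposition}

\subsection{The choice of exponents}
We use the Sidon sets of Erd\H os and Tur\'an \cite{ET}. For a prime $p$, they give $p$ integers in $[0,2p^2)$ such that a sum of two of them determines the summands up to order. Taking $n\le p\le 2n$ and translating, we obtain the following.

\begin{lemma}\label{lem:sidon}
For every $n\ge1$ there are integers $16n^2\ge a_1>\dots>a_n>8n^2$ such that the sums $a_i+a_j$, with $i\le j$, are pairwise distinct. None of these sums is among the $a_i$.
\end{lemma}

Fix such integers for $n=s+h$. Let $X$ consist of the numbers
\begin{alignat*}{2}
&ab^e&\qquad&\text{for }0\le a\le b/2\text{ and }0\le e\le4,\\
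&a_i(b+b^2)\ \text{ and }\ a_i(b^3+b^4)&&\text{for }1\le i\le n,\\
&a_l(b+b^2)+4k+2&&\text{for }s<l\le n.
\end{alignat*}
We call the numbers in the first line \emph{simple}. Since $b$ is even and $a_i,4k+2\le b/2$, we see that
\begin{equation}\label{eq:chain}
\text{every $x\in X$ with $x\ge2$ is a sum of two smaller elements of $X$.}
\end{equation}
Put $S=X+\{0,\dots,2k\}$, and let $V_0$ be the span of the monomials $t^\alpha$ with $\alpha\in S$. It contains the space $W=\nC[t]_{\le2k}$.

The \emph{signature} of a nonnegative integer is the vector of its digits at $b,b^2,b^3,b^4$ in base $b$. Its \emph{last digit} is its remainder modulo $b$. We also set
\[
y_i=a_i(b+b^2+b^3+b^4),\qquad \zeta_i=y_i+2k\quad(i\le s),\qquad \gamma_l=y_l+4k+1\quad(l>s).
\]

\begin{lemma}\label{lem:digits}
With this notation, the following statements hold.
\begin{enumerate}
\item The set $S+S$ contains $\zeta_i,\dots,\zeta_i+2k$. It contains $\gamma_l-2k,\dots,\gamma_l+2k$ with the single exception of $\gamma_l$.
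\item The numbers $\zeta_i+\alpha$, for $i\le s$ and $\alpha\in S$ with $\alpha>2k$, together with the numbers $\zeta_i+\zeta_j$, for $i\le j\le s$, are pairwise distinct. None of them lies in $S+S$ or equals some $\gamma_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $S+S$ has the form $x+x'+c$ with $x,x'\in X$ and $0\le c\le4k$. If $x$ and $x'$ are both simple, its signature has at most two nonzero entries. In every other case the addition produces no carries, because $b/2>16n^2$ and $b/2>8k+2$. Therefore the elements of $S+S$ whose signature has no zero entry are exactly the numbers less than $b^5$ with signature $(a_i,a_i,a_j,a_j)$ and last digit in
\[
[0,4k]\quad\text{if }i\le s,\qquad\qquad[0,4k]\cup[4k+2,8k+2]\quad\text{if }i>s.
\]
This proves (1).

The sums in (2) produce no carries either. The signature of $\zeta_i+\alpha$ is $(a_i,a_i,a_i,a_i)$ plus the signature of $\alpha$, and the latter has a zero entry. So the smallest entry is $a_i$, which determines $i$ and then $\alpha$. All entries of the signature of $\zeta_i+\zeta_j$ equal $a_i+a_j$. Lemma \ref{lem:sidon} now shows that the numbers in (2) are distinct.

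Their signatures have no zero entry. Suppose that one of them lies in $S+S$ or equals some $\gamma_l$, so that its signature has the form $(a_{i'},a_{i'},a_{j'},a_{j'})$. This excludes $\zeta_i+\zeta_j$, as well as $\zeta_i+\alpha$ when the signature of $\alpha$ has two nonzero entries, since a sum of two of the $a_i$ would occur as an entry. It also excludes the case of exactly one nonzero entry, since then the first two or the last two entries differ. In the remaining case, $\zeta_i+\alpha$ has signature $(a_i,a_i,a_i,a_i)$ with $i\le s$ and last digit $2k+\alpha>4k$. This is impossible as well.
\end{proof}

\subsection{The quadratic relations}
Index the rows of $\Phi$ by $l=s+1,\dots,n$. The entries of $\Phi$ are linear combinations of coefficients of $P^2$. Hence there are linear forms $\varphi_{li}\colon W\to\nC$ whose $A$-linear extensions satisfy $\Phi_{li}=\varphi_{li}(P^2)$. Define
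\[
z_i=t^{\zeta_i}+\sum_{l=s+1}^n\ \sum_{a=0}^{2k}\varphi_{li}(t^a)\,t^{\gamma_l-a}\qquad\text{for }i=1,\dots,s.
\]
Since $a_i>a_l$, the polynomial $z_i$ has degree $\zeta_i$. These degrees are distinct and lie outside $S$, so we have a direct sum
\[
V_1=V_0\oplus\langle z_1,\dots,z_s\rangle ,
\]
all of whose elements have degree less than $b^5$.

\begin{lemma}\label{lem:relations}
The map $q\mapsto(\partial q/\partial z_i)_{i}$ sends $I_2(V_1)$ onto
\[
\Lambda=\Big\{(w_1,\dots,w_s)\in W^s\ \Big|\ \sum_i\varphi_{li}(w_i)=0\text{ for all }l\Big\}.
\]
\end{lemma}

\begin{proof}
The space $V_0\cdot V_0$ is spanned by the monomials with exponent in $S+S$. Let $w_1,\dots,w_s\in W$. By Lemma \ref{lem:digits}(1), the only exponents outside $S+S$ that can occur in $\sum z_iw_i$ are the $\gamma_l$. The coefficient of $t^{\gamma_l}$ is $\sum_i\varphi_{li}(w_i)$. Hence $\sum z_iw_i\in V_0\cdot V_0$ if and only if $(w_i)\in\Lambda$. In particular, $\Lambda$ is contained in the image.

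Conversely, write an element of $I_2(V_1)$ as
\[
q=\sum_{i\le j}c_{ij}z_iz_j+\sum_i\sum_{\alpha\in S,\ \alpha>2k}c'_{i\alpha}z_it^\alpha+\sum_iz_iw_i+q_0,
\]
with $w_i\in W$ and $q_0\in\Sym^2V_0$. By Lemma \ref{lem:digits}(2), the products in the first two sums are polynomials of pairwise distinct degrees, and these degrees do not occur as exponents in the last two terms. Thus all $c_{ij}$ and $c'_{i\alpha}$ vanish. It follows that $\partial q/\partial z_i=w_i$ and $(w_i)\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
The elements of $W\otimes A$ divisible by $P^2$ are the multiples $cP^2$ with $c\in A$. Moreover, $(c_iP^2)_i$ lies in $\Lambda\otimes A$ exactly when $(c_i)_i\in\ker\Phi$. So (1) follows from Lemma \ref{lem:relations}.

For (2), let $(c_i)\in\ker\Phi$. The same lemma gives $q\in I_2(V_1)\otimes A$ with $\partial q/\partial z_i=c_iP^2$. We will move $q$ into $\Sym^2N_1$ by adding elements of $I_2(V_0)\otimes A$, which leaves these derivatives unchanged.

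\medskip
\noindent\textbf{Step 1}: Define the \emph{level} of a monomial $v\in V_0$ as the least $x\in X$ with $v\in t^xW$. Let $V_{<x}$ be the span of the monomials of level less than $x$. If $v$ has level $x\ge1$, then
\begin{equation}\label{eq:link}
v\cdot\nC[t]_{<2k}\subseteq V_{<x}\cdot V_{<x}.
\end{equation}
Indeed, if $x=1$, then $v=t^{2k+1}$ and the left-hand side lies in $W\cdot W$. If $x\ge2$, write $x=x'+x''$ as in \eqref{eq:chain}. The left-hand side then lies in $t^{x'}W\cdot t^{x''}W$.

We treat the monomials $v$ of positive level in order of decreasing level $x$. Let $\rho\in A[t]_{<2k}$ be the remainder of $\partial q/\partial v$ modulo $P^2$. By \eqref{eq:link}, there is $q_v\in\Sym^2V_{<x}\otimes A$ such that $v\cdot\rho-q_v\in I_2(V_0)\otimes A$. Subtract this relation from $q$. The derivative with respect to $v$ becomes divisible by $P^2$, and the derivatives with respect to the other monomials of level at least $x$ do not change. At the end of this process, $\partial q/\partial v\in N_1$ for every basis element $v$ of $V_1$ outside $W$.

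\medskip
\noindent\textbf{Step 2}: For each such $v$, let $\tilde v\in N_1$ be $v$ minus its remainder modulo $P^2$. The $\tilde v$ and the monomials of $W$ form an $A$-basis of $V_1\otimes A$, and $\partial/\partial\tilde v$ in this basis equals $\partial/\partial v$ in the old one. Write
\[
q=q_0+\sum_v\tilde v\,\ell_v+q_2,
\]
where $q_0\in\Sym^2W\otimes A$, where $\ell_v\in W\otimes A$, and where $q_2$ is a quadric in the $\tilde v$. Step 1 shows that $\ell_v\in N_1$, and hence $q-q_0\in\Sym^2N_1$. Since $q$ maps to zero in $A[t]$, the image of $q_0$ is divisible by $P^4$. It has degree at most $4k$, so it equals $cP^4$ for some $c\in A$. Replacing $q_0$ by $c\,(P^2)\cdot(P^2)\in\Sym^2N_1$ gives the required relation.
\end{proof}

\section{Linear systems on an arbitrary curve}\label{sec:systems}

\noindent We now prove Theorem \ref{thm:C}. We add to $V_1$ about $d^{2/5}$ general sections. These are enough to generate in degree three, but too few to create new quadratic relations. In this section, $d$ is always large in terms of $g$ and $k$.

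Fix distinct points $x_0,\infty\in C$, and put $\xi_0=kx_0$ and $e=d-2g$. The line bundle $L(-e\infty)$ has degree $2g$, so it is base point free. We may therefore write
\[
L=\sO_C(E+e\infty)
\]
with $E$ effective and disjoint from $x_0$ and $\infty$. We view sections of powers of $L$ as rational functions, and by their \emph{order} we mean the order of the pole at $\infty$.

As $\sO_C((2g+1)\infty)$ is very ample, it has a section $t$ with a simple zero at $x_0$. This function is a local coordinate at $x_0$. So the completed local ring of $C_k$ at $\xi_0$ is the ring $A$ of Section \ref{sec:poly}, and the universal divisor has the equation $P(t)=0$.

Let $\Phi$ be as in Theorem \ref{thm:C}, and let $V_1\subseteq\nC[t]$ be given by Proposition \ref{prop:poly}. Since $s+h\le d^{1/60}$, the nonzero elements of $V_1$ have order between $0$ and
\[
d_1=(2g+1)b^5=O(d^{1/6}).
\]
In particular $V_1\subseteq H^0(C,L)$. Put $u=\lceil d^{2/5}\rceil$, and let $V_2$ be spanned by $u$ general sections $v_1,\dots,v_u$ of $L$.

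\begin{lemma}\label{lem:noquadrics}
The sum $V=V_1+V_2$ is direct, and $I_2(V)=I_2(V_1)$.
\end{lemma}

\begin{proof}
Both claims follow once we know that the sum of the subspaces
\[
V_1\cdot V_1,\qquad v_iV_1\quad(1\le i\le u),\qquad\nC v_iv_j\quad(1\le i\le j\le u)
\]
of $H^0(C,L^{\otimes2})$ is direct. This is an open condition on nonzero sections $v_1,\dots,v_u$, so one example suffices. Take $a_1,\dots,a_u$ from Lemma \ref{lem:sidon}, applied with $u$ in place of $n$, and put $\lambda=2d_1+1$. Then $\lambda a_i=O(d^{29/30})$ is less than $e$, so there is a section $v_i$ of order $\lambda a_i$. The nonzero elements of the subspaces above have orders in
\[
[0,2d_1],\qquad[\lambda a_i,\lambda a_i+d_1],\qquad\{\lambda(a_i+a_j)\},
\]
respectively. These sets are pairwise disjoint.
\end{proof}

\begin{lemma}\label{lem:cubics}
Let $M=L(-2\xi_0)$. The map $\Sym^iV_2(-2\xi_0)\to H^0(C,M^{\otimes i})$ is surjective for all $i\ge3$.
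\end{lemma}

\begin{proof}
It suffices to treat $i=3$. Indeed, $V_2(-2\xi_0)$ is then base point free, and the higher cases follow from the base point free pencil trick, since the positive powers of $M$ are nonspecial. Moreover, $V_2(-2\xi_0)$ is a general subspace of $H^0(C,M)$ of dimension $u-2k$. So it is enough to find one subspace $G$ of dimension $O(d^{1/3})$ such that $\Sym^3G$ surjects onto $H^0(C,M^{\otimes3})$.

Put $m=e-2k-1$ and $\kappa=\lceil d^{1/3}\rceil$. Let $Y_0$ be the set of integers in $[0,m]$ of the form $a\kappa^j$, with $0\le a<\kappa$ and $0\le j\le2$. Put $Y=Y_0\cup(m-Y_0)$. We claim that every integer in $[0,3m]$ is a sum of three elements of $Y$. On $[0,m]$ this follows from the expansion in base $\kappa$, and on $[2m,3m]$ it follows by symmetry. Consider now $m+x$ with $0\le x\le m$. If $x>m-\kappa$, then $x\in Y$ and we take $m+x+0$. Otherwise choose $0\le a<\kappa$ such that $\kappa$ divides $x+a$. Then $x+a$ is a sum of two elements of $Y_0$, and $m+x=(m-a)+(x+a)$. This proves the claim.

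The line bundle $M_0=\sO_C(E-2\xi_0+(2k+1)\infty)$ has degree $2g+1$, so it is normally generated. Let $G$ be spanned by $H^0(C,M_0)$ and by one section of $M$ of order $2k+1+y$ for each $y\in Y$. Then $\dim G\le g+2+6\kappa$. The image of $\Sym^3G$ contains $H^0(C,M_0^{\otimes3})$ and an element of each order between $3(2k+1)$ and $3e$. Hence it is all of $H^0(C,M^{\otimes3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $V=V_1\oplus V_2$ and $p=\lfloor d^{1/3}\rfloor\ge2k$. The complete linear system of $L$ is $p$-very ample, and the cone over its $p$-th secant variety has dimension at most $2p+2\le u$. The annihilator of the general subspace $V_2$ therefore meets this cone only at the origin. This means that $V_2$ is $p$-very ample, and so is $V$.

By Lemma \ref{lem:cubics}, Proposition \ref{prop:lift} applies to $V$. It remains to show that the module $K$ of \eqref{eq:K} surjects onto $\ker\Phi$. Extend the basis of $V_1$ by $v_1,\dots,v_u$, and let $q\in K$. By Lemma \ref{lem:noquadrics} we have $q\in I_2(V_1)\otimes A$. Since $q\in\Sym^2N$, its partial derivatives lie in $N\cap(V_1\otimes A)=N_1$. By Proposition \ref{prop:poly}(1), the formula
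\[
q\longmapsto\Big(\frac1{P^2}\frac{\partial q}{\partial z_i}\Big)_{1\le i\le s}
\]
defines an $A$-linear map $K\to\ker\Phi$. It is surjective by Proposition \ref{prop:poly}(2).
\end{proof}

\section{Regularity of secant varieties}\label{sec:reg}

\noindent To obtain Theorem \ref{thm:A}, we need a small matrix whose kernel has many generators, and a bound on the number of local equations in terms of the regularity.

\subsection{Matrices with many syzygies}
We use the following result of Bayer and Stillman on the homogenized Mayr--Meyer ideals.

\begin{theorem}[\cite{MM,BS}]\label{thm:MM}
There is an absolute integer constant $c$ with the following property. For all $\nu\ge1$ and $D\ge2$, there is a homogeneous ideal $J$ in a polynomial ring $\nC[x]$ with at most $c\nu$ variables such that:
\begin{enumerate}
\item $J$ is generated by at most $c\nu$ monomials and homogeneous binomials, each of degree at most $D+c$ and each involving at most $c$ variables;
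\item $\Tor_2^{\nC[x]}(\nC[x]/J,\nC)$ is nonzero in some degree $j\ge D^{2^\nu}$.
\end{enumerate}
\end{theorem}

This provides one syzygy of large degree. We turn it into a large number of syzygies by polarization, and then we apply Higman's linearization trick.

\begin{lemma}\label{lem:matrix}
There is an absolute constant $c'$ with the following property. For $\nu\ge1$, $D\ge2$ and $k\ge2c\nu$, there is a matrix $\Phi\colon A^s\to A^h$ of polynomials of degree at most one in $\pi_1,\dots,\pi_k$ such that
\[
s+h\le\nu D^{c'}\qquad\text{and}\qquad\mu(\ker\Phi)\ge D^{2^\nu}.
\]
\end{lemma}

\begin{proof}
Take $J$ and $j$ as in Theorem \ref{thm:MM}, and let $x'$ be a second copy of the variables. For each generator $f$ of $J$, expand $f(\lambda x+\lambda'x')$ as a polynomial in $\lambda,\lambda'$. Let $f_1,\dots,f_m$ be all the coefficients obtained in this way, and let $J'\subseteq\nC[x,x']$ be the ideal that they generate. Altogether they have at most $2c\nu(D+c+1)^c$ terms, each of degree at most $D+c$.

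The ideal $J'$ is stable under $\mathrm{GL}_2$, acting on all pairs $(x_i,x_i')$ at once. Hence
\[
H=\Tor_2^{\nC[x,x']}(\nC[x,x']/J',\nC)
\]
is a representation of $\mathrm{GL}_2$. The part of the Koszul complex of $\nC[x,x']/J'$ of degree zero in $x'$ is the Koszul complex of $\nC[x]/J$. So $H$ contains a vector of weight $(j,0)$, which forces $\dim H\ge j+1$.

Identify $x,x'$ with some of the variables $\pi_1,\dots,\pi_k$. Then the module
\[
\operatorname{Syz}=\Big\{(c_1,\dots,c_m)\in A^m\ \Big|\ \sum_i c_if_i=0\Big\}
\]
satisfies $\mu(\operatorname{Syz})\ge\dim\Tor_2^A(A/J'A,\nC)=\dim H\ge D^{2^\nu}$.

For each monomial $\pi_{j_1}\cdots\pi_{j_a}$ of each $f_i$, introduce new unknowns $w_1,\dots,w_a$ and the equations
\[
w_1=\pi_{j_1}c_i,\qquad w_2=\pi_{j_2}w_1,\qquad\dots,\qquad w_a=\pi_{j_a}w_{a-1}.
\]
The condition $\sum c_if_i=0$ becomes one further equation, with constant coefficients. The resulting matrix $\Phi$ has kernel isomorphic to $\operatorname{Syz}$, and our count of terms gives the bound on its size.
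\end{proof}

\subsection{From local equations to regularity}

\begin{lemma}\label{lem:regularity}
Let $X\subseteq\nP^r$ be an irreducible projective variety of dimension $n$ and degree $\delta$. If $\sO_X$ is $m$-regular, with $m\ge1$, then at every point the local ideal of $X$ has at most $(r+1)(\delta m^n+n)$ minimal generators.
\end{lemma}

\begin{proof}
The complete linear system of $\sO_X(m)$ embeds $X$ as a nondegenerate variety of degree $\delta m^n$. The degree of such a variety exceeds its codimension, so $h^0(\sO_X(m))\le\delta m^n+n$. Consider the exact sequence
\[
0\longrightarrow\mathscr K\longrightarrow H^0(\sO_X(m))\otimes\sO_{\nP^r}\longrightarrow\sO_X(m)\longrightarrow0.
\]
Taking cohomology shows that $\mathscr K$ is $1$-regular. Hence $\mathscr K(1)$ is generated by its global sections, and these form a space of dimension at most $(r+1)h^0(\sO_X(m))$. At a point $x\in X$, the number of minimal generators of the local ideal is $\dim\Tor_1(\sO_{X,x},\nC)$, computed over $\sO_{\nP^r,x}$. The sequence shows that this is at most $\mu(\mathscr K_x)$.
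\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\nu=\lfloor k/(2c)\rfloor$ and $\gamma=1/(120c')$, and let $D=\lceil d^\gamma\rceil$. For $d$ large, the matrix of Lemma \ref{lem:matrix} satisfies $s+h\le d^{1/60}$. Theorem \ref{thm:C} then gives a $\lfloor d^{1/3}\rfloor$-very ample system $V$, and a point at which $\Sigma_k(C,V)$ needs at least $d^{\gamma2^\nu}$ local equations.

Suppose that $\sO_{\Sigma_k}$ is $m$-regular with $m\ge1$. Since $r\le d$, Lemma \ref{lem:regularity} and \eqref{eq:degree} give
\[
d^{\gamma2^\nu}\ \le\ (d+1)\big(d^{k+1}m^{2k+1}+2k+1\big)\ \le\ d^{k+3}m^{2k+1}.
\]
Therefore
\[
\log_d m\ \ge\ \frac{\gamma2^\nu-k-3}{2k+1}.
\]
If we set $\varepsilon=1/(4c)$, the right-hand side is at least $2^{\varepsilon k}$ as soon as $k$ exceeds an absolute constant $k_0$.
\end{proof}

\begin{remark}
Agostini, Kummer and Park \cite[Theorem B]{AKP} proved that $\Sigma_k$ supports an Ulrich sheaf of rank one whenever the embedding is $k$-very ample and $r\ge2k+2$. This applies to our examples. The homogeneous ideal of $\Sigma_k$ is thus the annihilator of a Cohen--Macaulay module with a linear resolution and $\deg\Sigma_k$ generators. By Theorem \ref{thm:A}, no polynomial in the number of generators of such a module bounds the regularity of its annihilator.
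\end{remark}

\begin{remark}
For $k\le2$ the kernel of any matrix over $A$ is free, so that $\mu(\ker\Phi)\le s$. Theorem \ref{thm:C} therefore cannot produce counterexamples for secant lines or secant planes, and these cases require a different idea.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKP} D. Agostini, M. Kummer and J. Park, \emph{Ulrich sheaves and determinantal representations for higher secant varieties of curves}, preprint (2026).

\bibitem{BS} D. Bayer and M. Stillman, \emph{On the complexity of computing syzygies}, J. Symbolic Comput. \textbf{6} (1988), 135--147.

\bibitem{Ber} A. Bertram, \emph{Moduli of rank-$2$ vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. \textbf{35} (1992), 429--469.

\bibitem{Choe} J. Choe, \emph{Castelnuovo--Mumford regularity of unprojections and the Eisenbud--Goto regularity conjecture}, preprint (2022).

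\bibitem{CK} J. Choe and S. Kwak, \emph{A matryoshka structure of higher secant varieties and the generalized Bronowski's conjecture}, Adv. Math. \textbf{406} (2022); arXiv:2103.02412.

\bibitem{ENP} L. Ein, W. Niu and J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020), 615--665.

\bibitem{EG} D. Eisenbud and S. Goto, \emph{Linear free resolutions and minimal multiplicity}, J. Algebra \textbf{88} (1984), 89--133.

\bibitem{ET} P. Erd\H os and P. Tur\'an, \emph{On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem{HK} J. I. Han and S. Kwak, \emph{The surface counterexamples to the Eisenbud--Goto conjecture}, Trans. Amer. Math. Soc. \textbf{377} (2024).

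\bibitem{Hoa} L. T. Hoa, \emph{Finiteness of Hilbert functions and bounds for Castelnuovo--Mumford regularity of initial ideals}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4519--4540.

\bibitem{KP} S. Kwak and J. Park, \emph{A bound for Castelnuovo--Mumford regularity by double point divisors}, Adv. Math. \textbf{364} (2020), 107008.

\bibitem{Laz} R. Lazarsfeld, \emph{A sharp Castelnuovo bound for smooth surfaces}, Duke Math. J. \textbf{55} (1987), 423--429.

\bibitem{MM} E. W. Mayr and A. R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.

\bibitem{MP} J. McCullough and I. Peeva, \emph{Counterexamples to the Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 473--496.

\bibitem{SV} J. Sidman and P. Vermeire, \emph{Syzygies of the secant variety of a curve}, Algebra Number Theory \textbf{3} (2009), 445--465.

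\bibitem{Ull1} B. Ullery, \emph{Designer ideals with high regularity}, Math. Res. Lett. \textbf{21} (2014), 1215--1225.

\bibitem{Ull2} B. Ullery, \emph{On the normality of secant varieties}, Adv. Math. \textbf{288} (2016), 631--647.

\bibitem{Ver} P. Vermeire, \emph{Regularity and normality of the secant variety to a projective curve}, J. Algebra \textbf{319} (2008), 1264--1270.

\end{thebibliography}

\end{document}
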